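# Parity Games with Polynomially Many Symbolic Operations and O(log log n) Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Dvořák, Henzinger and Loitzenbauer solved parity games with $n$ vertices and $c$ priorities using about $\min\{n^{O(\sqrt n)},n^{c/3+1}\}$ set-based symbolic operations and $O(n)$ stored sets. Later work reached $n^{O(\log c)}$ operations and $O(\log c)$ sets. We give a deterministic algorithm with $O(n^{5+\varepsilon})$ one-step operations, for any number of priorities, that stores only $O(\log\min\{c,\log n\})$ sets. With $\log n+O(1)$ sets, we show that $2n-1$ one-step operations suffice, whereas $n-2$ are necessary.

## 1. Introduction

### The model

A parity game is a directed graph on $n$ vertices $V=V_E\sqcup V_O$, each with a successor, together with priorities $\alpha:V\to\{0,\dots,c-1\}$. Put $P_p=\alpha^{-1}(p)$. Even moves at $V_E$ and Odd at $V_O$. Even wins a play if the highest priority seen infinitely often is even. The winning regions $W_E,W_O$ partition $V$, and each player has one positional strategy that wins from all of that player's region [8]. We assume $n\ge4$ and, as in [1], $2\le c\le n+1$. Logarithms are binary.

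We use the set-based symbolic model of [1], as spelled out in [2, §2.2]. An algorithm is an ordinary RAM that accesses the game only through set variables. The sets $V,V_E,P_0,\dots,P_{c-1}$ are read-only inputs. The *basic operations* are $\cup,\cap,\setminus,\subseteq,=$. The *one-step operations* are

$$\mathrm{Pre}(X)=\{v: v\text{ has a successor in }X\}$$

and the controllable predecessors. We write Even's controllable predecessor as

$$F(X)=(V_E\cap\mathrm{Pre}(X))\cup(V_O\setminus\mathrm{Pre}(V\setminus X)).$$

No operation picks a single vertex out of a set. The *symbolic space* is the number of working sets stored at one time.

### Previous and new bounds

| Source | One-step operations | Sets |
|---|---|---|
| Chatterjee, Dvořák, Henzinger, Loitzenbauer [1] | $\min\{n^{O(\sqrt n)},O(n^{c/3+1})\}$ (simplified) | $O(n)$ |
| Chatterjee, Dvořák, Henzinger, Svozil [2] | $n^{O(\log c)}$ | $O(c\log n)$ |
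| Jurdziński, Morvan, Thejaswini [3] | $n^{O(\log c)}$ | $O(\log c)$ |
| **Theorem 1** | $O(n^{5+\varepsilon})$ | $O(\log\min\{c,\log n\})$ |
| **Theorem 2** | $2n-1$ | $\log n+O(1)$ |

The recent symbolic algorithm of [5] for more general objectives is also quasi-polynomial on parity games. It was observed in [4] that, given all singletons and $O(n)$ sets, one can read off a whole graph with $2n$ one-step operations. That paper therefore names $O(1)$ or $O(\log n)$ sets as the goal. To our knowledge, no polynomial bound for parity games was known with polylogarithmically many sets.

By an *explicit solver* we mean an ordinary algorithm that returns the winning regions and positional winning strategies of an explicitly given game.

**Theorem 1 (main result).** For every fixed $\varepsilon>0$, a deterministic set-based symbolic algorithm computes $W_E$ and $W_O$ with $O(n^{5+\varepsilon})$ one-step operations and $O(c\,n^{5+\varepsilon})$ basic operations, while storing $O(\log\min\{c,\log n\})$ sets. Its ordinary computation takes polynomial time plus at most $2n$ calls to an explicit solver on games with at most $2n$ vertices.

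Compared with [3], the number of operations drops from quasi-polynomial to polynomial. The order of the space bound is never larger, and its worst case drops from $O(\log n)$ to $O(\log\log n)$.

**Theorem 2.** The winning regions can be computed with at most $2n-1$ one-step operations, $O(n^2\log n)$ basic operations and $\log n+O(1)$ sets, using polynomial ordinary time plus one call to an explicit solver. Every symbolic algorithm needs $n-2$ one-step operations on some game with two priorities.

The symbolic bounds do not depend on the solver. With [6], the ordinary time is quasi-polynomial. Preprints from 2026 by OpenAI, by Hajiaghayi and Mittal, and by Comin give polynomial-time explicit solvers. In particular, [7, Theorem 1] computes regions and strategies with polynomially many arithmetic operations on numbers of polynomial length. With that solver, both of our algorithms take polynomial ordinary time.

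Theorems 1 and 2 use polynomial ordinary memory, as the model permits. The improvement in symbolic space also holds when ordinary memory is small.

**Theorem 3.** For all $n,c$ there is a fixed sequence of $n^{O(\log c)}$ symbolic operations on $O(\log\min\{c,\log n\})$ sets, without tests, that outputs $W_E$ on every game with at most $n$ vertices and priorities below $c$. It can be generated on the fly in time $n^{O(\log c)}$ with $c\,(\log n)^{O(1)}$ bits of ordinary memory.

### Method and credit

Theorem 2 is an elementary use of partition refinement [17]. That approach stops at $\log n$ sets, since $s$ sets distinguish only $2^s$ vertices of the same priority and owner. Recomputing the partition instead of storing it is not enough either. Each splitting set is defined from earlier ones, so the recomputations nest deeply.

Our main step removes this nesting. If a partition is too coarse to determine the winners, we find a set that splits it and is computable *from the input sets alone* by a short program with few registers.

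We build on several known ideas:

- optimistic and pessimistic abstract games, from three-valued abstraction [14];
- progress measures [9];
- iteration along two interleaved trees [3, 11, 12];
- keeping all fixpoint variables in one set [13];
- pebbling by separators [15].

Proposition 6 below is related to the dominion separation theorem of [3].

## 2. Two abstract games

Let $\Pi$ be a partition of $V$ into *blocks*, each having a single priority and a single owner. Write $[v]$ for the block of $v$. A *$\Pi$-set* is a union of blocks. The *type* of $v$ is

$$\tau(v)=\big([v],\{D\in\Pi: v\in \mathrm{Pre}(D)\}\big).$$

We define parity games $H^+$ and $H^-$ on a common graph. Its vertices are the blocks and the types that occur, so there are at most $2n$ of them.

- A block $D$ has priority $\alpha(D)$ and an edge to $\tau(v)$ for each $v\in D$. It belongs to Even in $H^+$ and to Odd in $H^-$.
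- A type $(D,\mathcal D)$ has priority $0$ and an edge to each block in $\mathcal D$. It belongs to the player who owns the vertices of $D$ in the original game.

Let $A_\Pi$ be the union of the blocks won by Even in $H^+$. Let $B_\Pi$ be the union of the blocks won by Odd in $H^-$.

**Lemma 4.** If $A_\Pi\cap B_\Pi=\emptyset$, then $W_E=A_\Pi$. If each block has only one type, then $A_\Pi=W_E$ and $B_\Pi=W_O$.

*Proof.* Let $v_0\notin A_\Pi$, and fix Odd's positional winning strategy in $H^+$. In the original game, let Odd move from a vertex $u$ to a successor in the block that this strategy chooses at $\tau(u)$.

A resulting play $v_0v_1\dots$ gives the play $[v_0]\,\tau(v_0)\,[v_1]\,\tau(v_1)\dots$ of $H^+$. This play follows Odd's strategy, because all blocks belong to Even. The two plays have the same winner. Hence $V\setminus A_\Pi\subseteq W_O$. Symmetrically, $V\setminus B_\Pi\subseteq W_E$. The first claim follows.

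If each block has one type, the ownership of blocks is irrelevant. Then $B_\Pi=V\setminus A_\Pi$, which gives the second claim. ∎

### Witnesses

Vectors in $\mathbb N^c$ are indexed by priorities. Write $x<_p y$ if the highest index at which $x$ and $y$ differ is at least $p$ and $x$ is smaller there. Write $x\le_p y$ if $x<_py$ or the vectors agree at all indices $\ge p$. We write $<$ for the linear order $<_0$. Note that

$$x<_py\ \text{ and }\ x'\le_py'\quad\Longrightarrow\quad x+x'<_py+y'. \tag{1}$$

A vector is *odd* if it is supported on odd indices, and *even* if it is supported on even indices.

Let $A,B$ be $\Pi$-sets. Let $\mu$ map $A$ to odd vectors and $\nu$ map $B$ to even vectors, both maps being constant on blocks. Define

$$N(a)=\{u\in A:\mu(u)\le_{\alpha(u)}a,\text{ strictly if }\alpha(u)\text{ is odd}\},$$

$$N'(b)=\{u\in B:\nu(u)\le_{\alpha(u)}b,\text{ strictly if }\alpha(u)\text{ is even}\}.$$

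Both sets grow with their argument. We call $(A,\mu,B,\nu)$ a *witness over $\Pi$* if:

- **(W1)** every block $D\subseteq A$ has a vertex in $F(N(\mu(D)))$;
- **(W2)** every block $D\subseteq B$ has a vertex outside $F(V\setminus N'(\nu(D)))$.

These are the progress-measure conditions, required of only one vertex per block. In particular, $A$ and $B$ may intersect.

**Lemma 5.** From positional winning strategies in $H^+$ and $H^-$, one can compute in polynomial time a witness $(A_\Pi,\mu,B_\Pi,\nu)$ with entries at most $n$.

*Proof.* For blocks in $A_\Pi$, write $D\to D'$ if $H^+$ has a two-edge path from $D$ to $D'$ that follows Even's strategy. The highest priority on every closed $\to$-walk is even.

For odd $p$, consider the walks $D=D_0\to\dots\to D_k$, with $k\geq0$, in which $\alpha(D_i)\le p$ for all $i\ge1$. Let $\mu(D)_p$ be the maximum, over these walks, of the number of indices $i\ge1$ with $\alpha(D_i)=p$. No block of priority $p$ repeats among $D_1,\dots,D_k$. So this maximum is at most $n$, and it is computable by the Bellman–Ford algorithm.

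Suppose $D\to D'$ and $q=\alpha(D')$. Prepending this edge to walks shows that $\mu(D)_p\ge\mu(D')_p$ for all odd $p>q$. It also shows that $\mu(D)_q>\mu(D')_q$ if $q$ is odd. Hence $D'\subseteq N(\mu(D))$.

Let $v\in D$ have the type that Even's strategy chooses at $D$. If $v\in V_E$, some successor of $v$ lies in a block $D'$ with $D\to D'$. If $v\in V_O$, all its successors do. This proves (W1).

Define $\nu$ in the same way from Odd's strategy in $H^-$, counting even priorities. Exchanging the players in the argument proves (W2). ∎

## 3. The separation program

A *program* is a fixed sequence of assignments to set registers, using $\cup,\cap,\setminus$, one-step operations and the input sets. It has no tests and refers to no other sets.

**Proposition 6.** Fix $\delta>0$. Let $\mathcal A$ and $\mathcal B$ be finite nonempty sets of odd and even vectors, respectively, and put $T=|\mathcal A||\mathcal B|$. For some $K=O(\min\{c,\log 2T\})$ with $K\ge2$, one can construct in polynomial time, from $\mathcal A$ and $\mathcal B$ alone, a program with

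- $O(T^{1+\delta})$ one-step operations, all of them applications of $F$,
- $O(T^{1+\delta}cK\log K)$ basic operations, and
- $O(\log K)$ registers,

that has the following property. Take any game, any partition $\Pi$, and any witness $(A,\mu,B,\nu)$ over $\Pi$ with $\mu(A)\subseteq\mathcal A$ and $\nu(B)\subseteq\mathcal B$. If every application of $F$ in the program returns a $\Pi$-set, then the output $X$ satisfies

$$A\subseteq X\subseteq V\setminus B.$$

The proof has three steps. We define a recurrence of length $T$, evaluate it while holding $K$ values at a time, and store those values in $O(\log K)$ registers. Fix a game, a partition and a witness for the analysis. The construction will not depend on them.

### 3.1 A recurrence

The sums $a+b$ with $a\in\mathcal A$ and $b\in\mathcal B$ are distinct. List them as $z_1<\dots<z_T$, where $z_t=a_t+b_t$. For $t\ge2$, define:

- $q_t$, the highest index at which $z_{t-1}$ and $z_t$ differ;
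- $\pi(t)$, the least $s$ such that $z_s$ agrees with $z_{t-1}$ at all indices $\ge q_t$.

Thus $\pi(t)\le t-1$.

For each $t$ and each priority $p$, define initial segments $I_{t,p}\subseteq\mathcal A$ and $J_{t,p}\subseteq\mathcal B$ by

$$\begin{aligned}
p\text{ odd:}\quad& I_{t,p}=\{a:a<_pa_t\},& J_{t,p}&=\{b:a+b<z_t\text{ for all }a\in I_{t,p}\};\\
p\text{ even:}\quad& J_{t,p}=\{b:b<_pb_t\},& I_{t,p}&=\{a:a+b<z_t\text{ for all }b\in J_{t,p}\}.
\end{aligned}$$

A set $Z$ *respects $(I,J)$ on $P_p$* if it contains every $u\in A\cap P_p$ with $\mu(u)\in I$, and contains no $u\in B\cap P_p$ with $\nu(u)\in J$. Call $Z$ *$t$-good* if it respects $(I_{t,p},J_{t,p})$ on $P_p$ for every $p$.

The set of all vertices of even priority is $1$-good. Indeed, $I_{1,p}=\emptyset$ for odd $p$, and $J_{1,p}=\emptyset$ for even $p$.

**Lemma 7.** Suppose $Z$ is $t$-good and $F(Z)$ is a $\Pi$-set. Then $F(Z)$ contains every $u\in A$ with $\mu(u)\le a_t$, and no $u\in B$ with $\nu(u)\le b_t$.

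*Proof.* Let $p$ be odd. If $u\in N(a_t)\cap P_p$, then $\mu(u)\in I_{t,p}$ by definition. If $u\in N'(b_t)\cap P_p$, then $\nu(u)\le_pb_t$, so $\nu(u)\in J_{t,p}$ by (1). The case of even $p$ is symmetric. Hence

$$N(a_t)\subseteq Z\subseteq V\setminus N'(b_t).$$

By (W1) and monotonicity, each block $D\subseteq A$ with $\mu(D)\le a_t$ meets $F(Z)$. By (W2) and monotonicity, each block $D\subseteq B$ with $\nu(D)\le b_t$ has a vertex outside $F(Z)$. Since $F(Z)$ is a union of blocks, the lemma follows. ∎

**Lemma 8.** Let $t\ge2$, $q=q_t$ and $s=\pi(t)$.

1. If $p\le q$ and $p\equiv q\pmod 2$, then $I_{t,p}\subseteq\{a:a\le a_{t-1}\}$ and $J_{t,p}\subseteq\{b:b\le b_{t-1}\}$.
2. For every other $p$, we have $(I_{t,p},J_{t,p})=(I_{s,p},J_{s,p})$.

*Proof.* We treat odd $q$. For even $q$, exchange the roles of $\mathcal A$ and $\mathcal B$. The vectors $z_s,z_{t-1},z_t$ agree above index $q$, and $a_{t-1}<_qa_t$.

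(1) Suppose $a_{t-1}<a<a_t$ for some $a\in\mathcal A$. Then $a$ agrees with both vectors above $q$. If its entry at $q$ is smaller than that of $a_t$, then $z_{t-1}<a+b_{t-1}<z_t$. Otherwise $z_{t-1}<a+b_t<z_t$. Both are impossible, since $z_{t-1}$ and $z_t$ are consecutive. This proves the claim about $I_{t,p}$.

Since $p\le q$, we have $a_{t-1}\in I_{t,p}$. So every $b\in J_{t,p}$ satisfies $a_{t-1}+b<z_t$. Hence $a_{t-1}+b\le z_{t-1}$, that is, $b\le b_{t-1}$.

(2) We use the following observation: a vector that differs from $z_t$ at some index above $q$ is smaller than $z_t$ exactly when it is smaller than $z_s$.

Let $p>q$ be odd. Then $I_{t,p}=I_{s,p}$, and each element of this set differs from $a_t$ above $q$. The observation gives $J_{t,p}=J_{s,p}$. The case of even $p>q$ is symmetric.

Finally, let $p<q$ be even. Let $b^*$ be the least element of $\mathcal B$ that agrees with $b_t$ above $q$. If $b^*<b_t$, then $z_{t-1}<a_t+b^*<z_t$, which is impossible. If $b^*<b_s$, then $a_s+b^*$ contradicts the minimality of $s$. So $b_s=b_t=b^*$, and therefore $J_{t,p}=J_{s,p}$. Each element of this set is smaller than $b^*$, so it differs from $b_t$ above $q$. The observation gives $I_{t,p}=I_{s,p}$. ∎

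Let $M_q$ be the union of the sets $P_p$ with $p\le q$ and $p\equiv q\pmod2$. Lemmas 7 and 8 give the following rule.

> **Step rule.** If $Z$ is $(t-1)$-good, $Z'$ is $\pi(t)$-good, and $F(Z)$ is a $\Pi$-set, then
> $$\big(F(Z)\cap M_{q_t}\big)\cup\big(Z'\setminus M_{q_t}\big)$$
> is $t$-good.

The rule accepts any good sets $Z$ and $Z'$. We use this freedom in §3.3.

### 3.2 Holding few values

Let $\Gamma$ be the acyclic graph on $\{1,\dots,T\}$ in which each node $t\ge2$ has predecessors $t-1$ and $\pi(t)$. A *move* places a pebble on a node whose predecessors all carry pebbles. Pebbles may be removed at any time, and a node may carry several. Components always refer to the underlying undirected graph.

**Lemma 9.** Let $r\ge1$ be an integer. Every nonempty node set $C$ has a subset $S$ with $|S|\le3r$ such that each component of $\Gamma[C\setminus S]$ has at most $|C|/r$ nodes.

*Proof.* Suppose $\pi(t)<s<t$. The vectors $z_{s-1}$ and $z_s$ lie between $z_{\pi(t)}$ and $z_{t-1}$, so they agree with $z_{t-1}$ at all indices $\ge q_t$. Hence $q_s<q_t$, and $z_{\pi(s)}$ also agrees with $z_{t-1}$ at those indices. Therefore $\pi(s)\ge\pi(t)$.

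It follows that no two edges cross when the nodes are placed in order on a circle. So $\Gamma[C]$ is outerplanar, and it has a tree decomposition with bags of size at most $3$.

Root this decomposition, and start with all nodes unmarked. While more than $|C|/r$ nodes are unmarked, choose a lowest bag whose subtree contains more than $|C|/r$ unmarked nodes. Add that bag to $S$ and mark all nodes in its subtree. This happens fewer than $r$ times.

The bags that meet a given component of $\Gamma[C\setminus S]$ form a connected subtree avoiding all chosen bags. So the component is either never marked, or marked all at once inside the subtree of one child of a chosen bag. In both cases it has at most $|C|/r$ nodes. ∎

**Lemma 10.** Node $T$ can be pebbled in $O(T^{1+\delta})$ moves with $K=O(\min\{c,\log 2T\})$ pebbles.

*Proof.* We give two strategies and use the one with fewer pebbles.

*First strategy.* Let $f_p(t)$ be the least $s$ such that $z_s$ agrees with $z_t$ at all indices $\ge p$. Then

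$$f_0(t)=t,\qquad \pi(t)=f_{q_t}(t-1),\qquad f_p(t)\in\{t,f_p(t-1)\}.$$

Pebble the nodes in order, keeping only $f_0(t),\dots,f_{c-1}(t)$ after move $t$. This takes $T$ moves and at most $c+1$ pebbles.

*Second strategy.* Fix an integer $r\ge\max\{3,10^{1/\delta}\}$. The procedure $\mathrm{Pebble}(C)$ assumes that all predecessors of nodes of $C$ that lie outside $C$ carry pebbles. Its net effect is to add one pebble on $x=\max C$.

1. Choose $S\subseteq C$ as in Lemma 9.
2. For each $y\in S\cup\{x\}$, in increasing order:
   - For each predecessor $w\in C\setminus S$ of $y$, call $\mathrm{Pebble}(C')$, where $C'$ is the component of $w$ in $\Gamma[\{v\in C\setminus S:v\le w\}]$.
   - Pebble $y$, and remove the at most two pebbles left by these calls.
3. Remove the pebbles placed on $S\setminus\{x\}$.

The recursive calls are legal. A predecessor of a node of $C'$ lies in $C'$, or lies outside $C$, or is an element of $S$ smaller than $y$. In the last two cases it carries a pebble.

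Start with $C=\{1,\dots,T\}$. Since $|C'|\le|C|/r$, the recursion has $h\le1+\log_rT$ levels. Each level holds at most $3r+3$ pebbles. The number $m_j$ of moves in a call with at most $j$ levels satisfies $m_0=0$ and $m_j\le(3r+1)(1+2m_{j-1})$. Hence

$$m_h\le(10r)^h\le10r\,T^{1+\delta}.$$

Both strategies are computable in polynomial time. Since $r$ is constant, $S$ can be found by exhaustive search. ∎

### 3.3 Storing $K$ good sets in $O(\log K)$ registers

We follow the pebbling and maintain, for each pebble on a node $t$, a $t$-good set. The idea is to record only *how many* of certain sets contain each vertex. This changes the sets but keeps them good.

The registers hold the binary digits of a function $\kappa:V\to\{0,\dots,K\}$. For each pebble $i$ and priority $p$ there is a threshold $\theta(i,p)$, fixed during the construction of the program. Pebble $i$ represents the set

$$Z_i=\{v:\kappa(v)\ge\theta(i,\alpha(v))\}.$$

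Each cell $P_p\cap\kappa^{-1}(j)$ is computable with $O(\log K)$ basic operations. So $Z_i$ can be decoded with $O(cK\log K)$ basic operations and $O(1)$ extra registers. Initially $\kappa=0$.

Removing a pebble requires no operation. To place a pebble on node $1$, compute the set of vertices of even priority. To place one on a node $t\ge2$, decode sets for its predecessors and apply the step rule. We now have at most $K$ good sets. The new one is in a register, and the others are encoded by $\kappa$. We re-encode them together.

Fix $p$. Associate with each pebble the pair $(I_{t,p},J_{t,p})$ of its node $t$. Consider the distinct pairs that are maximal under componentwise inclusion. Their components are initial segments of linear orders, so the pairs can be numbered $(I_1,J_1),\dots,(I_k,J_k)$ with

$$I_1\subset\dots\subset I_k,\qquad J_1\supset\dots\supset J_k.$$

Let $Y_j$ be the set of one pebble whose pair is $(I_j,J_j)$. For $v\in P_p$, put

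$$\kappa'(v)=|\{j:v\in Y_j\}|.$$

- If $u\in A\cap P_p$ and $\mu(u)\in I_j$, then $u$ lies in all of $Y_j,\dots,Y_k$. So $\kappa'(u)\ge k-j+1$.
- If $u\in B\cap P_p$ and $\nu(u)\in J_j$, then $u$ lies in none of $Y_1,\dots,Y_j$. So $\kappa'(u)\le k-j$.

Thus $\{v:\kappa'(v)\ge k-j+1\}$ respects $(I_j,J_j)$ on $P_p$, and it also respects every smaller pair. For each pebble $i$, choose a maximal pair $(I_j,J_j)$ containing its own pair, and set $\theta(i,p)=k-j+1$. After this is done for all $p$, every pebble again represents a good set.

The value $\kappa'(v)$ is a fixed function of $\alpha(v)$, $\kappa(v)$ and the membership of $v$ in the new set. Running through these $2c(K+1)$ cases writes $\kappa'$ into a second bank of $\lceil\log(K+1)\rceil$ registers with $O(cK\log K)$ basic operations. The two banks then swap roles.

When node $T$ is pebbled, decode its set $Z$ and output $F(Z)$. Since $a_T=\max\mathcal A$ and $b_T=\max\mathcal B$, Lemma 7 gives $A\subseteq F(Z)\subseteq V\setminus B$.

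Each move uses at most one application of $F$ and $O(cK\log K)$ basic operations. All choices depend only on $\mathcal A$ and $\mathcal B$. This proves Proposition 6. ∎

## 4. Proof of Theorem 1

Put $\delta=\varepsilon/4$, $\ell=n^{2+2\delta}$ and $\sigma=\log\min\{c,\log n\}$.

### 4.1 Finding a splitter

**Lemma 11.** Suppose $A_\Pi\cap B_\Pi\neq\emptyset$. Given $H^+$, $H^-$ and their positional winning strategies, one can construct a program whose output is not a $\Pi$-set. The program has $O(\ell)$ one-step operations, $O(c\ell\log^2n)$ basic operations and $O(\sigma)$ registers. Its construction takes polynomial time and no symbolic operations.

*Proof.* Take the witness of Lemma 5, and let $\mathcal A,\mathcal B$ be the ranges of $\mu,\nu$. Then $1\le T\le n^2$, so the program of Proposition 6 has the stated size. No set $X$ satisfies $A_\Pi\subseteq X\subseteq V\setminus B_\Pi$. Hence some application of $F$ returns a set that is not a $\Pi$-set.

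Before the first such application, all computed sets are $\Pi$-sets. For a $\Pi$-set $Z$, whether $v\in F(Z)$ depends only on $\tau(v)$. We can therefore simulate the program on lists of blocks and use the list of types to locate this first application. Truncate the program there. ∎

We call the output a *splitter*. Its program refers only to the input sets, so running it never requires an earlier splitter.

### 4.2 Learning the types

A *test* is a set given by a program. The *atoms* of a list of tests are the nonempty cells of the partition that the tests generate. There are at most $n$ atoms. The *table* of the list records, in ordinary memory, which tests contain each atom.

**Lemma 12.** When a test is added, the table can be updated with $O(n\log n)$ runs of test programs, $O(n\log n)$ further basic operations and $O(1)$ further registers.

*Proof.* Keep in ordinary memory a binary decision tree whose leaves are the atoms. Its root represents $V$. Each internal node is labelled by a test that divides the node's set into two nonempty parts. Order the two children so that the first has at most as many leaves as the second. Then a root-to-leaf path takes the first child at most $\log n$ times.

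Compute the new test $Y$ and keep it in a register. Enumerate the old atoms from first to last, keeping the union $R$ of those already enumerated.

To obtain the next atom $Q$, start with $V\setminus R$. At each ancestor where the path to $Q$ takes the first child, run that ancestor's test and intersect with the side containing $Q$. No vertex of $Q$ is removed. Every later atom is removed at its lowest common ancestor with $Q$. So the result is $Q$, and it costs at most $\log n$ runs.

Check whether $Q\subseteq Y$ and whether $Q\cap Y=\emptyset$. After the enumeration, split the leaves for which neither holds. The new leaves inherit their entries for the old tests. ∎

### 4.3 The algorithm

Start with the tests $V_E,P_0,\dots,P_{c-1}$. Throughout, $\Pi$ denotes the partition generated by these sets and the splitters found so far. It is never stored in registers. Repeat the following steps.

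1. For each block $D$ of $\Pi$ that did not occur in an earlier round, add the test $\mathrm{Pre}(D)$. These tests are not used to refine $\Pi$.
2. Read the blocks and types from the table. Build $H^+$ and $H^-$, and solve them explicitly.
3. If $A_\Pi\cap B_\Pi=\emptyset$, output $A_\Pi$ and its complement, and stop.
4. Otherwise add the splitter of Lemma 11 as a test.

Each splitter strictly refines $\Pi$. So there are at most $n$ rounds and at most $n-1$ splitters. The output is correct by Lemma 4.

*Computing a block.* Start with the appropriate set $P_p\cap V_E$ or $P_p\setminus V_E$. Run the splitter programs one after another in the same workspace. Intersect with each output or its complement, as the table prescribes. This takes fewer than $n$ splitter runs and one extra register. One more operation gives $\mathrm{Pre}(D)$.

*Operations.* The blocks that ever occur form a laminar family of nonempty subsets of $V$, so there are at most $2n-1$ of them. Hence $O(n)$ tests are added in total. By Lemma 12 there are $O(n^2\log n)$ runs of tests, and so $O(n^3\log n)$ runs of splitters. Assembling the output block by block takes another $O(n^2)$ splitter runs. The totals are

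$$O(n^3\ell\log n)=O(n^{5+\varepsilon})$$

one-step operations and

$$O(c\,n^3\ell\log^3n)=O(c\,n^{5+\varepsilon})$$

basic operations.

*Space and ordinary time.* Only one splitter program runs at a time, and $O(1)$ registers are held outside it. So the symbolic space is $O(\sigma)$. Apart from two solver calls per round, all ordinary computation is polynomial. ∎

## 5. Proof of Theorem 2

*Upper bound.* Store a partition with blocks numbered $0,1,2,\dots$ in $\lceil\log n\rceil$ registers. Register $j$ holds the union of the blocks whose number has bit $j$ set. Extracting a block, or giving part of it a new number, takes $O(\log n)$ basic operations. Splitting all blocks by a given set therefore takes $O(n\log n)$ basic operations.

First split $\{V\}$ by the input sets. Then, while some current block $D$ is unprocessed, do the following.

1. Mark $D$ as processed and compute $Y=\mathrm{Pre}(D)$.
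2. Split all blocks by $Y$. Both parts of a properly split block are unprocessed and inherit its records.
3. Record in ordinary memory which blocks lie in $Y$.

At most $2n-1$ distinct blocks ever occur, and each is processed at most once. This gives the bounds on operations.

At the end, $\mathrm{Pre}(D)$ is a union of blocks for every block $D$. So each block has one type, which is known from the records. Solve $H^+$ and output $A_\Pi$. By Lemma 4, this set is $W_E$.

*Lower bound.* Take vertices $u,v_0,\dots,v_{n-2}$, all owned by Even. The edges are $v_i\to v_{i-1}$ for $i\geq1$, and loops at $u$ and $v_0$. Give $v_0$ priority $0$ and all other vertices priority $1$. Then $W_E=V\setminus\{u\}$.

Put $U_j=\{u\}\cup\{v_i:i>j\}$. Each input set contains all or none of $U_0$, and the unique successor of each vertex of $U_{j+1}$ lies in $U_j$. By induction, after $j$ one-step operations every computed set contains all or none of $U_j$. Separating $v_{n-2}$ from $u$ therefore requires $j\ge n-2$. ∎

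## 6. Proof of Theorem 3

We use the succinct universal trees of Jurdziński and Lazić [10], in the following form.

> For all $n,h\ge1$ there is a set $U\subseteq\{0,\dots,4n\}^h$ of size $n^{O(\log(h+1))}$ such that every set of at most $n$ vectors in $\mathbb N^h$ can be mapped into $U$, preserving the lexicographic comparison ($<$, $=$ or $>$) of prefixes of every length.

The elements of $U$ encode the $h$-tuples of binary strings of total length at most $\lceil\log n\rceil$. They can thus be enumerated with $O(h\log n)$ bits of memory.

Let $\mathcal A$ be such a set placed on the odd indices, and $\mathcal B$ such a set placed on the even indices, highest index first. Then $T=n^{O(\log c)}$ and $\log T=O(\log^2n)$. The program of Proposition 6 therefore has $n^{O(\log c)}$ operations and $O(\log\min\{c,\log n\})$ registers.

For a given game, let $\Pi$ be the partition into singletons. Lemmas 4 and 5 give a witness $(W_E,\mu,W_O,\nu)$. Conditions (W1) and (W2) depend only on prefix comparisons among the values of $\mu$ and among those of $\nu$. So we may assume that these values lie in $\mathcal A$ and $\mathcal B$. Every set is a $\Pi$-set, and Proposition 6 shows that the output is $W_E$.

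It remains to generate the program with little memory.

- By enumerating $\mathcal A\times\mathcal B$ repeatedly, we can compute $z_t$, $q_t$, $\pi(t)$, $|I_{t,p}|$ and $|J_{t,p}|$ from $t$ and $p$. This takes time $n^{O(\log c)}$ and $O(c\log n)$ bits.
- The pebble positions, the thresholds and the recursion stack of Pebble take $c\,(\log n)^{O(1)}$ bits, provided the sets $C$ are not stored.
- The set $C$ of a call is the component of its target $x$ among the nodes $\le x$ that lie in no separator of an enclosing call. Membership in $C$ and component sizes thus reduce to undirected connectivity tests. These take $O(\log T)$ bits and $T^{O(1)}$ steps [16]. The separator is found by trying all sets of at most $3r$ nodes.

The total time is $n^{O(\log c)}$. ∎

## 7. Concluding remarks

A set-based algorithm behaves identically on a game and on its bisimulation quotient, and winning regions are invariant under bisimulation. So in all our upper bounds, $n$ may be taken to be the number of bisimulation classes, and the game itself may be infinite.

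We do not know whether a constant number of sets suffices for polynomially many operations, and we do not claim that the exponent $5$ is optimal.
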